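\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\comp}{\mathcal{H}}
\newcommand{\OM}{\Omega\mathcal{M}}
\newcommand{\sing}{\underline{\kappa}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\orb}{orb}

\title[Unit curves and the monodromy of strata]{Unit curves and the monodromy of\\ strata of abelian differentials}
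\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calderon and Salter proved that in genus at least $5$, the topological monodromy group of a non-hyperelliptic component of a stratum of abelian differentials is the stabilizer of a framing. We give a short proof of their theorem, which also works in genus $4$. Cutting along a curve of winding number one produces a regular point and a double pole. We show that the stabilizer of the framing is generated by one Dehn twist, the pushes of the regular point, and the braids of the zeros and the pole. We then realize all of these generators in one explicit family of differentials.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\sing=(\kappa_1,\dots,\kappa_n)$ of $2g-2$, the \emph{stratum} $\OM_g(\sing)$ parametrizes Riemann surfaces $X$ of genus $g$ together with a holomorphic $1$--form $\omega$ whose zeros have orders $\kappa_1,\dots,\kappa_n$. Fix a component $\comp$ of the stratum and a point $(X,\omega)$ of $\comp$. Let $Z$ be the zero set of $\omega$ and put $\Sigma=X\setminus Z$. Transporting $\Sigma$ around loops defines the \emph{topological monodromy representation}
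\[
\rho:\pi_1^{\orb}(\comp)\to\Mod(\Sigma),
\]
where mapping classes are allowed to permute the punctures.

\para{The monodromy theorem}
A \emph{framing} of $\Sigma$ is a homotopy class of nowhere vanishing vector fields. The field $1/\omega$ defines a framing $\phi$. Since this field varies continuously with $(X,\omega)$, the image of $\rho$ lies in the stabilizer $\Mod(\Sigma)[\phi]$. Our purpose is to give a short proof of the reverse inclusion, which for $g\ge5$ is the main theorem of Calderon and Salter \cite[Theorem A]{CS}.

\begin{maintheorem}\label{thm:A}
Let $g\ge4$, let $\sing$ be any partition of $2g-2$, and let $\comp$ be a non-hyperelliptic component of $\OM_g(\sing)$. Then
\[
\rho\big(\pi_1^{\orb}(\comp)\big)=\Mod(\Sigma)[\phi].
\]
\end{maintheorem}

\para{Generators adapted to one curve}
A framing assigns a winding number to each oriented simple closed curve. A nonseparating curve is \emph{admissible} if this number is $0$, and we call it a \emph{unit curve} if this number is $\pm1$. Removing a unit curve $b$ from $\Sigma$ leaves a surface
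\[
\Sigma_b=Y\setminus(Z\cup\{x,p\}),
\]
with $Y$ closed of genus $g-1$. Near one of the new punctures, $x$, the framing looks like that of $dz$. Near the other, $p$, it looks like that of $dz/z^2$. A framing--preserving mapping class of $\Sigma_b$ that fixes $x$ and $p$ has exactly one framing--preserving lift to $\Sigma$ (Lemma \ref{lem:cut}), and we identify it with this lift.

\begin{maintheorem}\label{thm:B}
Let $\Sigma$ be a surface of genus $g\ge4$ with a nonempty finite set $Z$ of punctures, let $\phi$ be any framing of $\Sigma$, and let $b$ be a unit curve. Let $D\subset Y\setminus\{x\}$ be a closed disk with $Z\cup\{p\}$ in its interior, and let $a$ be an admissible curve that crosses each of $b$ and $\partial D$ once. Then $\Mod(\Sigma)[\phi]$ is generated by
\begin{enumerate}
\item[(G1)] the Dehn twist $T_a$,
\item[(G2)] the pushes of $x$ along loops in $Y\setminus D$,
\item[(G3)] the classes supported in $D$ that fix $p$ and preserve the orders of the punctures.
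\end{enumerate}
\end{maintheorem}

The classes (G2) form a free group of rank $2g-2$, and the classes (G3) come from a finite--index subgroup of a braid group. So we also recover the fact, proved in \cite{CS}, that $\Mod(\Sigma)[\phi]$ is finitely generated.

\para{Context}
The proof in \cite{CS} passes through a second theorem, which says that certain trees of admissible twists generate the framed mapping class group of a surface with boundary. For one boundary component, that theorem rests on the analysis of higher spin mapping class groups in \cite{Sa, CSspin} and on Johnson's work on the Torelli group. Further boundary components are added one at a time, using the action on a graph of arcs. Boissy's classification of prong--marked strata \cite{Bo} is then used to return to punctured surfaces. None of these steps appears below. We neither use nor reprove the theorem on trees of twists, and we do not treat genus $3$.

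Several of our ideas come from earlier work. The group of pushes attached to a unit curve, its use in producing admissible twists, and the multitwists of Lemma \ref{lem:pants} are due to Salter \cite{Sa}; the first two are also central to \cite{CS}. The closest precedent for our overall plan is Hamenst\"adt's paper \cite{Ha}. She studies spin mapping class groups through their action on a graph of curves of spin value $\pm1$, and Proposition \ref{prop:connected} is a framed counterpart of her connectivity theorem. Like her, we prove it by Putman's method \cite{Pu}. Hirose \cite{Hi1,Hi2} generated spin mapping class groups by splitting them into a level two part and an orthogonal part, as we do in Lemma \ref{lem:spin}. Bianchi \cite{Bi} observes that squares of twists can be obtained from Salter's multitwists. Our family of differentials combines two surgeries of Kontsevich and Zorich \cite{KZ}, breaking up a zero and bubbling a handle, and is a simple case of the plumbing in \cite{BCGGM}.

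The main new point is that the stabilizer of a unit curve needs no induction on the genus. Once the double pole is free to move, winding numbers matter only modulo $2$. The commutators of its motions are controlled by exchanging it with a second double pole.

\subsection{Structure of the paper}
Section \ref{sec:framings} introduces unit curves and shows that they form a connected graph. In Section \ref{sec:transitive} we deduce that the group generated by (G1)--(G3) is transitive on unit curves. In Section \ref{sec:stabilizer} we show that it contains the stabilizer of $b$, which proves Theorem \ref{thm:B}. Section \ref{sec:monodromy} constructs the family and proves Theorem \ref{thm:A}.

Apart from textbook facts about mapping class groups \cite{FM} and the basic properties of winding numbers, we quote three results. They are the Kontsevich--Zorich classification (Theorem \ref{thm:KZ}) and two classical generation theorems, for the level two mapping class group and for orthogonal groups over $\F_2$ (Theorem \ref{thm:classical}).

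\section{Framings and unit curves}\label{sec:framings}

\subsection{Framings}
Curves and arcs are simple, and punctures are treated as marked points when convenient. Two curves are \emph{dual} if they cross exactly once. For dual curves $c,e$ the braid relation gives
\begin{equation}\label{eq:braid}
T_c^{\varepsilon}(e)=T_e^{-\varepsilon}(c),\qquad \varepsilon=\pm1.
\end{equation}

\para{Pushes}
Let $z$ be a puncture of a surface $S$ with $\chi(S\cup\{z\})<0$. By the Birman exact sequence \cite[\S4.2]{FM}, the mapping classes that fix $z$ and become trivial when $z$ is forgotten are the pushes $\Push_z(\gamma)$, for $\gamma\in\pi_1(S\cup\{z\},z)$, and $\gamma$ is determined by its push. If $\gamma$ is simple, then $\Push_z(\gamma)=T_cT_{c'}^{-1}$, where $c,c'$ are the two curves parallel to $\gamma$. Pushes act on $\pi_1(S\cup\{z\},z)$ as the inner automorphisms. Hence a set of loops that is invariant under homeomorphisms fixing the punctures generates a normal subgroup. We also use the following observation.
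\begin{enumerate}
\item[(P)] If two arcs start at $z$ and coincide near their other end, then a push of $z$ carries the first to the second.
\end{enumerate}
Indeed, drag $z$ along the first arc to the common part, and then back along the second.

\para{Winding numbers}
The winding number $\phi(c)$ of an oriented curve counts the turns of its tangent vector relative to the framing $\phi$. A puncture has \emph{order} $k$ if a small counterclockwise circle about it has winding number $k+1$. This agrees with the order of a zero or pole of a differential. We use the following standard facts \cite{HJ,Jo}.
\begin{enumerate}
\item[(W1)] Two framings differ by an integral cohomology class, whose value on $c$ is the difference of the winding numbers. So a mapping class preserves $\phi$ as soon as it preserves the winding numbers of a set of curves spanning $H_1$.
\item[(W2)] $\phi(T_c(e))=\phi(e)+\pair{e,c}\phi(c)$. In particular, admissible twists preserve $\phi$.
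\item[(W3)] The counterclockwise boundary of a disk has winding number $1$ plus the sum of the orders of the punctures inside. Sliding a curve over a puncture of order $k$ changes its winding number by $\pm k$.
\item[(W4)] There is a quadratic refinement $q$ of the intersection form on $H_1(\,\cdot\,;\F_2)$ such that $q(c)=\phi(c)+1 \bmod 2$ for every curve $c$.
\end{enumerate}
By (W2) and (W3), if $z$ has order $k$ then
\begin{equation}\label{eq:push}
\phi\big(\Push_z(\gamma)(c)\big)=\phi(c)\pm k\pair{c,\gamma},
\end{equation}
where the intersection number is taken in the closed surface. This is immediate for simple $\gamma$. It extends to products because pushes act trivially on the homology of the closed surface.

\subsection{Unit curves}
For the rest of this section, $(\Sigma,\phi)$ is a framed surface of genus $g\ge4$ with set of punctures $Z$. We will constantly use the following consequence of (W2).
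\begin{enumerate}
\item[(U)] If $e$ is dual to a unit curve $b$, then $\phi(T_b^k(e))$ takes each integer value for exactly one $k\in\Z$.
\end{enumerate}
A \emph{block} is a subsurface of genus $2$ with one boundary component and no punctures.

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item Every one--holed torus contains an admissible curve.
\item A connected framed surface of positive genus with a boundary component of winding number $0$ contains a unit curve that does not separate it.
\item Every block contains a unit curve.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take dual curves $c,e$. By (W2), twisting either one about the other performs a step of the Euclidean algorithm on $(\phi(c),\phi(e))$, so we can make one entry zero.

(2) Regard the boundary component as a puncture of order $-1$, and take any nonseparating curve $c$. By \eqref{eq:push}, pushing this puncture along a loop that crosses $c$ once, or along its inverse, raises or lowers $\phi(c)$ by $1$.

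(3) Cut the block along a curve given by (1), and apply (2).
\end{proof}

\para{Cutting}
Orient each unit curve $b$ so that $\phi(b)=1$. Regard the two new ends of $\Sigma_b=\Sigma\setminus b$ as punctures. The curve $b$ runs counterclockwise about one of them, $x$, which therefore has order $0$. It runs clockwise about the other, $p$, which has order $-2$. Two unit curves $b,b'$ are \emph{independent} if they are disjoint and $\Sigma_{b\cup b'}=\Sigma\setminus(b\cup b')$ is connected. We write $x',p'$ for the punctures coming from $b'$.

\begin{lemma}\label{lem:cut}
Let $m$ be a unit curve or the union of two independent unit curves. The restriction map from the stabilizer of $m$ in $\Mod(\Sigma)[\phi]$ to $\Mod(\Sigma_m)[\phi]$ is injective. Its image contains every class that fixes the new punctures.
\end{lemma}
\begin{proof}
A class in $\Mod(\Sigma_m)[\phi]$ that fixes the new punctures lifts to $\Mod(\Sigma)$, uniquely up to twists about the components of $m$ \cite[Proposition 3.20]{FM}. For each component, choose a dual curve disjoint from the other component. These duals and the curves in $\Sigma_m$ span $H_1(\Sigma)$. By (U) and (W1), exactly one lift preserves $\phi$. Applied to the identity, this also gives injectivity.
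\end{proof}

Let $G_b$ be the stabilizer of $b$ in $\Mod(\Sigma)[\phi]$. Its elements preserve the orientation of $b$, so $G_b$ is identified with the group of classes in $\Mod(\Sigma_b)[\phi]$ that fix $x$ and $p$. By \eqref{eq:push}, it contains the group $\Pi(b)$ of all pushes of $x$.

An arc from $x$ to $p$ in $\Sigma_b$ closes up to a curve dual to $b$, well defined up to powers of $T_b$. By (U), exactly one of these curves is admissible. We call it the \emph{closure} of the arc. Taking closures is $G_b$--equivariant, and every admissible curve dual to $b$ is a closure.

\begin{lemma}\label{lem:pants}
Let $b,b'$ be independent unit curves. Let $d$ be the boundary of a neighborhood of an arc $\beta$ in $\Sigma_{b\cup b'}$ that starts at $x'$.
\begin{enumerate}
\item If $\beta$ ends at $x$, then $T_bT_{b'}T_d^{-1}\in\Pi(b')$.
\item If $\beta$ ends at $p$, then $T_b^{-1}T_{b'}T_d\in\Pi(b')$.
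\end{enumerate}
\end{lemma}
\begin{proof}
Orient $d$ counterclockwise about $\beta$. In case (1) we have $[d]=[b']+[b]$ and $\phi(d)=1$. In case (2) we have $[d]=[b']-[b]$ and $\phi(d)=-1$. So both multitwists preserve $\phi$, by (W2). In $\Sigma_{b'}$, the curves $b$ and $d$ bound an annulus whose only puncture is $x'$. Hence both multitwists restrict to pushes of $x'$.
\end{proof}

\subsection{Connectedness}

\begin{proposition}\label{prop:connected}
The graph whose vertices are the unit curves, and whose edges join dual curves, is connected.
\end{proposition}
\begin{proof}
Two independent unit curves have a common dual curve, which by (U) can be taken to be a unit curve. So they lie in the same component of the graph.

Let $R$ be a block. Since $g\ge4$, there is a block disjoint from $R$. It contains a unit curve, which is independent of every unit curve in $R$. Hence the unit curves in $R$ all lie in one component $C(R)$, and disjoint blocks determine the same component. Every unit curve lies in a block, so it suffices to show that $C(R)$ does not depend on $R$.

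The pure mapping class group $\PMod(\Sigma)$ is transitive on blocks. It is generated by the twists about the Humphries curves \cite[\S4.4]{FM}. These curves include a chain of four, which each of the remaining curves crosses at most once in total. Let $R_0$ be a regular neighborhood of this chain. By induction on word length, it is enough to compare the blocks $f(R_0)$ and $fT^{\pm1}(R_0)$, where $f\in\PMod(\Sigma)$ and $T$ is a generator. If the curve of $T$ misses $\partial R_0$, these blocks are equal. So we must show that
\[
C(R)=C(R'),\qquad R'=T_c^{\pm1}(R),
\]
whenever $c$ is a curve that meets the block $R$ in a single nonseparating arc.

The complement of $R\cup c$ is obtained by cutting a surface of genus $g-2$ along one arc. If $g\ge5$, it contains a block. This block is disjoint from both $R$ and $R'$, and we are done.

If $g=4$, the complement still contains a one--holed torus $U$. The surface $R\setminus c$ has genus one, so by Lemma \ref{lem:exist} it contains an admissible curve $e$ that does not separate it. Join one side of $e$ to $U$ by an arc $\tau$ that misses $c$ and crosses $\partial R$ once. Cut $\Sigma$ along $e$, and let $S$ be a regular neighborhood of the union of $U$, $\tau$, and that side of $e$. Then $S$ and $R\setminus(e\cup S)$ are disjoint connected surfaces of genus one, and each has one side of $e$ as a boundary component. Since $T_c$ fixes $e$, $\tau$ and $U$, the same is true with $R'$ in place of $R$. By Lemma \ref{lem:exist}(2), there is a unit curve in $S$ that is independent of some unit curve in $R$ and of some unit curve in $R'$. So $C(R)=C(R')$.
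\end{proof}

\section{Transitivity on unit curves}\label{sec:transitive}

In this section and the next we work in the setting of Theorem \ref{thm:B}, and $\Gamma$ denotes the group generated by (G1)--(G3). The classes (G3) preserve $\phi$ by (W1), because $H_1(\Sigma_b)$ is spanned by curves outside $D$ and small circles about punctures. So $\Gamma\le\Mod(\Sigma)[\phi]$. Let $V$ be the set of admissible curves $c$ with $T_c\in\Gamma$. This set is $\Gamma$--invariant and contains $a$.

\begin{proposition}\label{prop:transitive}
The group $\Gamma$ acts transitively on unit curves. It contains $\Pi(b')$ for every unit curve $b'$, and it contains every admissible twist.
\end{proposition}

We first treat the curve $b$ itself.

\begin{lemma}\label{lem:seed}
We have $\Pi(b)\le\Gamma$, and every admissible curve dual to $b$ lies in $V$.
\end{lemma}
\begin{proof}
\emph{Step 1: if an arc from $x$ to $p$ crosses $\partial D$ once, then its closure lies in $V$.} After an isotopy, the arc agrees near $\partial D$ with the arc cut from $a$. Apply (P) to the parts outside and inside $D$. The two arcs then differ by a push of $x$ in $Y\setminus D$ and a push of $p$ in $D\setminus Z$. These are of types (G2) and (G3).

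\smallskip
\emph{Step 2: if $c\subset\Sigma_b$ is admissible, does not separate $Y$, and meets $D$ in one arc, then $c\in V$.} Let $\nu$ be a thin annulus about $c$. The circle $\partial D$ cuts $\nu$ into two rectangles, one inside $D$ and one outside. Say that, within $D$, the point $p$ lies to the left of $c$. Join $p$, inside $D$, to the left edge of the inner rectangle. Since $Y\setminus(D\cup\nu)$ is connected, we can join $x$, outside $D\cup\nu$, to the right edge of the outer rectangle.

Complete these two segments to an arc from $x$ to $p$ by crossing $\nu$ while going halfway around it. There are two directions in which to go around. The two resulting arcs differ by $T_c$, and each crosses both $c$ and $\partial D$ once. By Step 1, their closures $e$ and $T_c(e)$ lie in $V$. By \eqref{eq:braid}, $c=T_e(T_c(e))\in V$.

\smallskip
\emph{Step 3: conclusion.} Choose disjoint arcs $\delta_1,\dots,\delta_n$ that cut $D$ into disks, each containing one point of $Z\cup\{p\}$. By Lemma \ref{lem:exist}(3), there is a unit curve $b'$ in a block in $Y\setminus(D\cup\{x\})$. Extend $\delta_i$ outside $D$ to a simple loop $\gamma_i$ based at $x$ that crosses $b'$ once. The two curves parallel to $\gamma_i$ have the same winding number, since $x$ has order $0$. After twisting $\gamma_i$ about $b'$, both are admissible. Step 2 now gives $\Push_x(\gamma_i)\in\Gamma$.

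The surface $Y\setminus(Z\cup\{p\})$ deformation retracts onto the union of $Y\setminus\operatorname{int}D$ and the arcs $\delta_i$. So its fundamental group is generated by the $\gamma_i$ and the loops in $Y\setminus D$. Thus $\Pi(b)\le\Gamma$. By (P), the group $\Pi(b)$ is transitive on arcs from $x$ to $p$, and hence on admissible curves dual to $b$. One of these curves is $a$, so all of them lie in $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transitive}]
By conjugation, Lemma \ref{lem:seed} holds for every curve $b_1$ in the $\Gamma$--orbit of $b$. Let $b_2$ be a unit curve dual to $b_1$. By (W2), the curve $e=T_{b_1}^{\varepsilon}(b_2)$ is admissible for one choice of $\varepsilon=\pm1$. It is dual to $b_1$, so $T_e\in\Gamma$. By \eqref{eq:braid},
\[
b_2=T_{b_1}^{-\varepsilon}(e)=T_e^{\varepsilon}(b_1),
\]
so $b_2$ also lies in the orbit. By Proposition \ref{prop:connected}, the orbit contains every unit curve.

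It remains to check that every admissible curve $c$ is dual to a unit curve. By Lemma \ref{lem:exist}(2), there is a unit curve $b'$ disjoint from $c$ with $\Sigma\setminus(b'\cup c)$ connected. Take a curve dual to both $b'$ and $c$, and use (U) to make it a unit curve.
\end{proof}

\section{The stabilizer of a unit curve}\label{sec:stabilizer}

By Proposition \ref{prop:transitive}, Theorem \ref{thm:B} is a consequence of the following.

\begin{proposition}\label{prop:stabilizer}
$G_b\le\Gamma$.
\end{proposition}

We prove this by forgetting $x$ and $p$. Lemma \ref{lem:commutator} controls the kernel of the forgetful map, and Lemma \ref{lem:spin} controls its image.

\subsection{Pushing the pole}
Let $\pi=\pi_1(Y\setminus(Z\cup\{x\}),p)$. By \eqref{eq:push}, the class $\Push_p(\gamma)$ preserves $\phi$ exactly when $\gamma$ is trivial in $H_1(Y;\Z)$.

\begin{lemma}\label{lem:commutator}
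$\Push_p(\gamma)\in\Gamma$ for every $\gamma\in[\pi,\pi]$.
\end{lemma}
\begin{proof}
Call two simple loops a \emph{crossing pair} if they meet only at $p$ and cross there. The commutators of crossing pairs generate a normal subgroup of $\pi$, and we claim that it is $[\pi,\pi]$. Extend a crossing pair $\gamma,\delta$ to a generating set by simple loops $\epsilon_j$ that meet $\gamma\cup\delta$ only at $p$ and lie in a single corner there. With a suitable orientation of $\epsilon_j$, the product $\epsilon_j\delta$ is a simple loop that forms a crossing pair with $\gamma$. So $\gamma$ is central in the quotient. This applies to every nonseparating simple loop $\gamma$. Such loops generate $\pi$, so the claim follows.

It therefore suffices to treat $f=\Push_p([\gamma,\delta])$ for a crossing pair. The complement of $\gamma\cup\delta$ in $Y$ has genus $g-2\ge2$. It contains a block, and hence a unit curve $b'$ independent of $b$. Write
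\[
\Sigma_{b\cup b'}=Y'\setminus(Z\cup\{x,x',p,p'\}).
\]
Let $H$ be the stabilizer of $b\cup b'$ in $\Mod(\Sigma)[\phi]$; note that $f\in H$. Let $M$ be the group of mapping classes of $Y'\setminus(Z\cup\{p,p'\})$ that preserve the set $\{p,p'\}$. Forgetting $x$ and $x'$ defines a homomorphism $F':H\to M$.

An element of $\ker F'$ fixes $p$ and $p'$, and hence fixes $x$ and $x'$. So it restricts to the product of a push of $x$ and a push of $x'$. By Lemma \ref{lem:cut}, it lies in $\pair{\Pi(b),\Pi(b')}\le\Gamma$. It is therefore enough to show that $F'(f)\in F'(\Gamma\cap H)$.

\smallskip
\emph{Step 1: $F'(\Gamma\cap H)$ contains the half--twist $\sigma_\alpha$ about any arc $\alpha$ from $p$ to $p'$.} Move $\alpha$ off $x$ and $x'$, and choose an arc $\beta$ from $x'$ to $x$ disjoint from $\alpha$. The two arcs close up to a curve $e$ dual to both $b$ and $b'$. By (U) we may take $e$ to be admissible. A regular neighborhood $W$ of the chain $b,e,b'$ has two boundary curves, $d'$ around $\alpha$ and $d$ around $\beta$. Put
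\[
w=T_eT_bT_{b'}T_e.
\]
By Proposition \ref{prop:transitive} and Lemma \ref{lem:pants}(1),
\[
wT_d^{-1}=T_e\,(T_bT_{b'}T_d^{-1})\,T_e\in\Gamma.
\]
By \eqref{eq:braid}, we have $w(b)=T_eT_{b'}(e)=b'$, and likewise $w(b')=b$. The surface $W\setminus(b\cup b')$ consists of two twice--punctured disks, so $w$ restricts to $\sigma_\alpha^j\sigma_\beta^k$ for some $j,k\in\Z$. The chain relation \cite[Proposition 4.12]{FM} says that
\[
(T_bT_{b'}w)^2=(T_bT_{b'}T_e)^4=T_{d'}T_d
\]
in $\Mod(W)$. Restricting gives $\sigma_\alpha^{2j}\sigma_\beta^{2k}=\sigma_\alpha^2\sigma_\beta^2$, so $j=1$. Hence $F'(wT_d^{-1})=\sigma_\alpha$.

\smallskip
\emph{Step 2: the pushes of $p$ commute modulo half--twists.} This is the usual Eckmann--Hilton argument. The $\sigma_\alpha$ generate a normal subgroup $N$ of $M$. Let $\Lambda,\Lambda'\le M$ be the groups of pushes of $p$ and of $p'$. They are conjugate by any $\sigma_\alpha$, so they have the same image in $M/N$. They normalize each other, so $[\Lambda,\Lambda']\le\Lambda\cap\Lambda'$.

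An element of $\Lambda\cap\Lambda'$ is the push of $p$ along a loop that becomes trivial when $p'$ is forgotten. Such a loop is a product of conjugates of a simple loop encircling only $p'$, and of its inverse. The push along that simple loop is some $\sigma_\alpha^{\pm2}$. Thus $[\Lambda,\Lambda']\le N$, and so $[\Lambda,\Lambda]\le N$.

\smallskip
Since $F'(f)\in[\Lambda,\Lambda]$, the two steps give $F'(f)\in F'(\Gamma\cap H)$.
\end{proof}

\subsection{Winding numbers modulo two}
We use the following two classical results.

\begin{theorem}\label{thm:classical}
Let $Y$ be a closed surface of genus $h\ge3$.
\begin{enumerate}
\item \textup{(Humphries \cite{Hu})} The kernel of the action of $\Mod(Y)$ on $H_1(Y;\F_2)$ is generated by the squares of the twists about nonseparating curves.
\item \textup{(Dieudonn\'e \cite{Di}; see also \cite[Chapter 11]{Ta})} If $q$ is a quadratic refinement of the intersection form on $H_1(Y;\F_2)$, then the orthogonal group of $q$ is generated by the transvections along the vectors $v$ with $q(v)=1$.
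\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:spin}
Let $Y$ be a closed surface of genus at least $3$, let $Z$ be a finite subset of the interior of a disk $D\subset Y$, and let $q$ be a quadratic refinement of the intersection form on $H_1(Y\setminus Z;\F_2)$. Then the stabilizer of $q$ in $\PMod(Y\setminus Z)$ is generated by
\begin{enumerate}
\item[(S1)] the twists $T_c$, for $c$ nonseparating with $q(c)=1$,
\item[(S2)] the squares $T_c^2$, for $c$ nonseparating with $q(c)=0$,
\item[(S3)] the pure mapping classes supported in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
These classes preserve $q$. Let $L$ be the group they generate; it contains the square of every nonseparating twist. If $Z$ is empty, the lemma follows from Theorem \ref{thm:classical}, because every nonzero class in $H_1(Y;\F_2)$ is represented by a nonseparating curve. Otherwise, call a puncture \emph{even} or \emph{odd} according to the value of $q$ on a small circle about it. For $z\in Z$, put $Z'=Z\setminus\{z\}$ and $\pi_z=\pi_1(Y\setminus Z',z)$.

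\smallskip
\emph{Case 1: all punctures are even.} Choose any $z\in Z$. The form $q$ descends to $Y\setminus Z'$. By induction on $|Z|$, the group $L$ surjects onto its stabilizer in $\PMod(Y\setminus Z')$. So it suffices to show that $L$ contains $\Push_z(\gamma)$ for every nonseparating simple loop $\gamma$, as these loops generate $\pi_z$.

If $q(\gamma)=1$, this follows from (S1). If $q(\gamma)=0$, take a one--holed torus disjoint from $\gamma$. It contains a nonseparating curve with $q=1$. Joining this curve to $z$ gives a simple loop $\delta$, which we orient so that $\gamma\delta$ is simple. Then $\delta$ and $\gamma\delta$ are both nonseparating with $q=1$, so again $\Push_z(\gamma)\in L$.

\smallskip
\emph{Case 2: some puncture $z$ is odd.} Sliding a curve over $z$ changes its value under $q$. So every nonseparating twist on $Y\setminus Z'$ lifts to a twist of type (S1). These twists generate $\PMod(Y\setminus Z')$ \cite[\S4.4]{FM}, so $L$ surjects onto that group.

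It remains to consider the pushes $\Push_z(\gamma)$ that preserve $q$. Such a push changes $q(c)$ by $\pair{c,\gamma}$, so $\gamma$ is trivial in $H_1(Y;\F_2)$. Hence $\gamma$ is a product of squares and of loops in $D$. Loops in $D$ are covered by (S3). Let $J\le\pi_z$ be the normal subgroup generated by the squares of nonseparating simple loops. The push along such a square has the form $T_c^2T_{c'}^{-2}$, so $\Push_z(J)\le L$. We finish by showing that $J$ contains all squares.

Let $\zeta$ be a separating simple loop, and choose a crossing pair $\gamma_1,\gamma_2$ on one side of it. For each $\epsilon\in\{\gamma_1,\gamma_2,\gamma_1\gamma_2\}$, both $\epsilon$ and one of $\epsilon\zeta^{\pm1}$ are nonseparating simple loops. So $\epsilon\zeta\epsilon^{-1}=\zeta^{-1}$ in $\pi_z/J$. Then $\gamma_1\gamma_2$ both inverts and centralizes $\zeta$, which forces $\zeta^2=1$. Thus every simple loop has trivial square in $\pi_z/J$. Now generate $\pi_z$ by simple loops that meet only at $z$. For any two of them $\gamma,\delta$, one of $\gamma\delta^{\pm1}$ is simple, so they commute in $\pi_z/J$. Hence $\pi_z/J$ is an abelian group of exponent $2$.
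\end{proof}

\subsection{Completing Theorem \ref{thm:B}}

\begin{proof}[Proof of Proposition \ref{prop:stabilizer}]
The classes (G3) realize every order--preserving permutation of $Z$. So it suffices to show that $\Gamma$ contains the subgroup $G\le G_b$ that fixes $Z$ pointwise. Let $F:G\to\PMod(Y\setminus Z)$ be the map that forgets $x$ and $p$.

\smallskip
\emph{The kernel of $F$ lies in $\Gamma$.} An element of $\ker F$ is the product of an element of $\Pi(b)\le\Gamma$ and a push $\Push_p(\gamma)$, with $\gamma\in\pi$. This push must preserve $\phi$, so $\gamma$ is trivial in $H_1(Y;\Z)$. The kernel of $H_1(Y\setminus(Z\cup\{x\}))\to H_1(Y)$ is spanned by the circles about the points of $Z$. So $\gamma$ is the product of an element of $[\pi,\pi]$ and a loop in $D$. By Lemma \ref{lem:commutator} and (G3), we get $\Push_p(\gamma)\in\Gamma$.

\smallskip
\emph{We have $F(G)=F(\Gamma\cap G)$.} Since $x$ and $p$ have even order, the form $q$ of (W4) on $\Sigma_b$ descends to $Y\setminus Z$, and $F(G)$ preserves it. As $Y$ has genus $g-1\ge3$, it is enough to lift the generators of Lemma \ref{lem:spin} to $\Gamma\cap G$.

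The classes (S3) lift to classes of type (G3). Let $c\subset Y\setminus Z$ be nonseparating. Isotope it off $x$ and $p$ to obtain a curve $\tilde c\subset\Sigma_b$. By \eqref{eq:push}, pushing $p$ along a loop that crosses $\tilde c$ once changes $\phi(\tilde c)$ by $\pm2$. So we may arrange that $\phi(\tilde c)\in\{0,1\}$. If $q(c)=1$, then $\tilde c$ is admissible, and $T_{\tilde c}\in\Gamma$ lifts $T_c$. If $q(c)=0$, then $b'=\tilde c$ is a unit curve independent of $b$. Lemma \ref{lem:pants}(2) gives an element $T_b^{-1}T_{b'}T_d\in\Pi(b')\le\Gamma$, which lies in $G$. Once $p$ is forgotten, $d$ is isotopic to $b'$. So this element lifts $T_c^2$.
\end{proof}

\section{Monodromy of strata}\label{sec:monodromy}

When all $\kappa_i$ are even, the \emph{parity} of a differential with framing $\phi$ is
\begin{equation}\label{eq:parity}
\sum_{i=1}^g(\phi(a_i)+1)(\phi(b_i)+1)\pmod 2,
\end{equation}
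where $a_1,b_1,\dots,a_g,b_g$ is any geometric symplectic basis that avoids the zeros.

\begin{theorem}[Kontsevich--Zorich {\cite[Theorems 1 and 2]{KZ}}]\label{thm:KZ}
Let $g\ge4$. If some $\kappa_i$ is odd, then $\OM_g(\sing)$ has exactly one non-hyperelliptic component. Otherwise it has exactly two, one of each parity. Moreover, both parities occur in $\OM_h(2h-2)$ for every $h\ge3$.
\end{theorem}

We realize the generators of Theorem \ref{thm:B} by attaching a small handle to a differential with one zero.

\begin{proposition}\label{prop:family}
Let $g\ge4$, let $\sing$ be a partition of $2g-2$, and let $(Y,\eta)\in\OM_{g-1}(2g-4)$. There is a differential $(X,\omega)\in\OM_g(\sing)$ such that the monodromy group of its component is $\Mod(\Sigma)[\phi]$. If all $\kappa_i$ are even, then $\omega$ and $\eta$ have the same parity.
\end{proposition}

\begin{proof}
\emph{Step 1: the surfaces.} Let $p$ be the zero of $\eta$. After scaling $\eta$, there is a coordinate disk $\{|z|<4\}$ centered at $p$ on which $\eta=z^{2g-4}dz$. Put
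\[
D=\{|z|\le1\},\qquad K=Y\setminus\{|z|<2\},
\]
and let $x_0\in K$ be the point $z=3$. Near each $x\in K$, let $u$ be the flat coordinate with $du=\eta$ and $u(x)=0$. Fix $r>0$ so small that the disks $\{|u|\le2r\}$ are all embedded and miss $\{|z|\le3/2\}$, and that the one about $x_0$ lies in $\{|z|<4\}$.

For small $t>0$, let $\mathcal P$ be the space of polynomials
\[
P(z)=\prod_{i=1}^n(z-z_i)^{\kappa_i},\qquad 0<|z_i|<t,\qquad z_i\text{ distinct}.
\]
For every $i$ we have
\begin{equation}\label{eq:small}
|P(0)|\le t^{2g-3}|z_i|.
\end{equation}
So for small $t$, the roots of $P$ lie in the interior of the annulus $A_P=\{|P(0)|/r\le|z|\le1\}$. Let
\[
Y_x=Y\setminus\big(\{|z|<1\}\cup\{|u|<r\}\big).
\]
For $(x,P)\in K\times\mathcal P$, form a closed surface $X(x,P)$ of genus $g$ by gluing $A_P$ to $Y_x$. Use the identity near $|z|=1$, and the relation $uz=-P(0)$ near $|u|=r$.

\smallskip
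\emph{Step 2: the differentials.} On $A_P$, take the form $\xi=P(z)\,dz/z^2$, whose zeros have orders $\sing$. The gluing maps extend $\xi$ over two collars in $Y_x$. Since $du=P(0)\,dz/z^2$, we find
\[
\xi=\eta\prod_i\Big(1-\frac{z_i}{z}\Big)^{\kappa_i}\ \text{ on }\{1\le|z|\le\tfrac32\},
\qquad
\xi=\eta\prod_i\Big(1-\frac{z}{z_i}\Big)^{\kappa_i}\ \text{ on }\{r\le|u|\le2r\}.
\]
On the second collar $|z/z_i|\le t^{2g-3}/r$, by \eqref{eq:small}. So on both collars $\xi\to\eta$ as $t\to0$, uniformly in $(x,P)$.

Let $\theta_x$ be the meromorphic differential on $Y$ with purely imaginary periods whose only poles are simple poles at $p$ and $x$, with residues $1$ and $-1$. It depends smoothly on $x$. The residue of $\xi$ at $z=0$ is $P'(0)$, so on the collars
\[
\xi-\eta-P'(0)\theta_x=d\psi
\]
for a function $\psi$. Normalize $\psi$ to have mean zero on each boundary circle of $Y_x$. As $t\to0$, we have $P'(0)\to0$ and $\psi\to0$ in $C^1$, uniformly in $(x,P)$. Fix a cutoff function $\chi$ that is supported in the collars, depends only on $|z|$ or $|u|$ there, and equals $1$ near $\partial Y_x$. Define a smooth closed complex $1$--form on $X(x,P)$ by
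\[
\omega(x,P)=\begin{cases}\xi&\text{on }A_P,\\ \eta+P'(0)\theta_x+d(\chi\psi)&\text{on }Y_x.\end{cases}
\]
For small $t$, this form is uniformly close on $Y_x$ to the nowhere vanishing form $\eta$. So its local primitives on $Y_x$ are orientation--preserving charts. Together with the given complex structure on $A_P$, they define a complex structure for which $\omega(x,P)$ is holomorphic, with zeros exactly at the roots of $P$. Everything depends smoothly on $(x,P)$, so we have a family in $\OM_g(\sing)$ over $K\times\mathcal P$.

Let $(X,\omega)$ be the fiber over $(x_0,P_0)$, where the roots of $P_0$ are real and negative. Let $\Gamma\le\Mod(\Sigma)[\phi]$ be the monodromy group of its component.

\smallskip
\emph{Step 3: the generators \textup{(G2)} and \textup{(G3)}.} Every fiber contains the nonseparating curve $b=\{|u|=r\}$. Along $b$ the form is close to $du$, so $b$ is a unit curve, and its side in $Y_x$ has order $0$. The surface $X(x,P)\setminus b$ is the complement in $Y$ of the disks $\{|u|\le r\}$ and $\{|z|\le|P(0)|/r\}$. Collapsing these disks identifies it with $Y\setminus\{x,p\}$, continuously in $(x,P)$.

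So the monodromy of a loop in $K\times\mathcal P$ lies in $G_b$, and it restricts to the mapping class obtained by moving $x$ and the roots of $P$ along that loop. Loops in $K$ give all of (G2). The space $\mathcal P$ is the configuration space of $n$ points, colored by their orders, in a disk punctured at $p$. So loops in $\mathcal P$ give all of (G3).

\smallskip
\emph{Step 4: the generator \textup{(G1)}.} Follow the positive real $z$--axis from $z=P_0(0)/r$ until it reaches the point $u=-r$ near $x_0$. These two endpoints are glued together, so we obtain a smooth closed curve $a$ that crosses each of $b$ and $\partial D$ once. Along the positive real axis, both $\xi$ and $\eta$ are positive. Hence $\operatorname{Re}\omega>0$ on the tangent vectors of $a$. In particular, $a$ is admissible.

In flat coordinates, $a$ develops onto the graph of a function on $\mathbb R$, invariant under translation by $\int_a\omega$. Cut $X$ along $a$, and insert the annulus swept out by moving this graph vertically through a distance $s\ge0$. As $s$ grows, this gives a path in the stratum. For large $s$, the annulus contains a straight closed geodesic, and so a flat cylinder, with core isotopic to $a$. Shearing this cylinder through one full turn is a loop with monodromy $T_a$. Thus $T_a\in\Gamma$, and Theorem \ref{thm:B} gives $\Gamma=\Mod(\Sigma)[\phi]$.

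\smallskip
\emph{Step 5: parity.} Choose a geometric symplectic basis of $Y$ outside $\{|z|<4\}$. Its curves have the same winding numbers for $\omega$ as for $\eta$, because the two forms are close. Adding $a$ and $b$ gives a basis for $X$. Since $\phi(b)$ is odd, the new pair contributes $0$ to \eqref{eq:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first check that the component found in Proposition \ref{prop:family} is not hyperelliptic. If it were, its monodromy would commute with the hyperelliptic involution $\iota$ in the mapping class group of the closed surface $X$. The monodromy group contains a multitwist $T_bT_{b'}T_d^{-1}$ as in Lemma \ref{lem:pants}(1). Here $b,b',d$ are distinct nonseparating curves in $X$ that bound a pair of pants, whose complement has genus $g-2>0$. So, up to isotopy, $\iota$ would preserve $d$ and $b\cup b'$. It would then preserve the pair of pants, and hence the orientation of $d$. This is impossible, since $\iota$ acts on $H_1(X;\Z)$ by $-1$.

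By Theorem \ref{thm:KZ}, we may choose $\eta$ of either parity, and the resulting components include every non-hyperelliptic component of $\OM_g(\sing)$. Finally, transport along a path carries framing to framing, so the conclusion does not depend on the choice of basepoint in $\comp$.
\end{proof}

\begin{remark}
Calderon and Salter also compute finer monodromy groups, which record the outgoing horizontal separatrices (\emph{prongs}) at the zeros and preserve the winding numbers of arcs between them. These computations follow from Theorem \ref{thm:A}. The group of mapping classes that fix each zero and may rotate its prongs is an extension of $\PMod(\Sigma)$. Its kernel is generated by the fractional twists $\tau_i$ through angle $2\pi/(\kappa_i+1)$ at the $i$th zero. The product $\prod\tau_i^{m_i}$ changes the winding number of an arc from the $i$th zero to the $j$th by $\pm(m_j-m_i)$. So it preserves all winding numbers only if it is a power of $\prod\tau_i$. Up to inversion, $\prod\tau_i$ is the monodromy of the loop $e^{i\vartheta}\omega$, $0\le\vartheta\le2\pi$. Together with Theorem \ref{thm:A}, this shows that the refined monodromy group of the stratum with labeled zeros is the full stabilizer of the winding numbers of curves and arcs. Passing to the classes that fix every prong gives the corresponding statement for prong--marked strata.
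\end{remark}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. \textbf{167} (2018), 2347--2416.

\bibitem[Bi]{Bi} F. Bianchi, \emph{A presentation of the even spin mapping class group}, arXiv:2601.00420.

\bibitem[Bo]{Bo} C. Boissy, \emph{Moduli space of meromorphic differentials with marked horizontal separatrices}, Adv. Math. \textbf{360} (2020).

\bibitem[CS1]{CSspin} A. Calderon and N. Salter, \emph{Higher spin mapping class groups and strata of Abelian differentials over Teichm\"uller space}, Adv. Math. \textbf{389} (2021).

\bibitem[CS2]{CS} A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, J. Eur. Math. Soc. \textbf{25} (2023), 4719--4790.

\bibitem[Di]{Di} J. Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

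\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ha]{Ha} U. Hamenst\"adt, \emph{Generating the spin mapping class group by Dehn twists}, Ann. H. Lebesgue \textbf{4} (2021), 1619--1658.

\bibitem[Hi1]{Hi1} S. Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the $4$--sphere}, Algebr. Geom. Topol. \textbf{2} (2002), 791--824.

\bibitem[Hi2]{Hi2} S. Hirose, \emph{Surfaces in the complex projective plane and their mapping class groups}, Algebr. Geom. Topol. \textbf{5} (2005), 577--613.

\bibitem[Hu]{Hu} S. Humphries, \emph{Normal closures of powers of Dehn twists in mapping class groups}, Glasgow Math. J. \textbf{34} (1992), 313--317.

\bibitem[HJ]{HJ} S. Humphries and D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. (3) \textbf{58} (1989), 366--386.

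\bibitem[Jo]{Jo} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem[KZ]{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[Pu]{Pu} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. (2) \textbf{54} (2008), 287--301.

\bibitem[Sa]{Sa} N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. \textbf{216} (2019), 153--213.

\bibitem[Ta]{Ta} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\end{thebibliography}

\end{document}
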